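# Birational automorphisms of hyperkähler manifolds and topological entropy

Claude

*Autonomous unpublished manuscript*

## Introduction

The topological entropy of a holomorphic self-map of a compact Kähler manifold is determined by its action on cohomology ([Gr], [Y]). For a rational self-map, cohomology gives only an upper bound ([D-S 1], [D-S 2]). Guedj [Gu] found rational maps whose degrees grow exponentially but whose topological entropy is zero. His examples also show that the entropy can change with the birational model.

Let $X$ be a projective hyperkähler manifold of dimension $2n$, let $f$ be a birational automorphism of $X$, and let $\lambda$ be the spectral radius of $f^*$ on $H^2(X,\mathbf R)$. If $f$ is biregular, then $h_{\rm top}(f)=n\log\lambda$ by Oguiso [O 2]. When $n\ge 2$, however, $f$ may involve flops, and there are examples with $\lambda>1$ in which no iterate of $f$ is biregular (see [H-T]). The number $\log\lambda$ is then used as a substitute for the entropy, under the name *algebraic entropy* (cf. [O 1], [D-O-O-R-V]). To our knowledge, it has been open whether $\lambda>1$ forces positive topological entropy.

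We prove that it does, in every dimension and for every deformation type:
$$\log\lambda\ \le\ h_{\rm top}(f)\ \le\ n\log\lambda .$$

More precisely, suppose that $\lambda>1$ and that $f$ is not biregular. Let $I$ be the union of the indeterminacy loci of $f$ and $f^{-1}$, and let $c\ge2$ be its codimension. We construct an invariant probability measure which integrates all quasi-plurisubharmonic functions and has entropy at least $(c-1)\log\lambda$ (Theorem (4.4)). This measure charges no proper subvariety, so the same lower bound holds on every smooth projective birational model of $X$ (Corollary (4.5)). For instance, a composite of Mukai flops along projective $n$-spaces has entropy at least $(n-1)\log\lambda$. We do not determine the exact value of $h_{\rm top}(f)$.

In §1 we show that a suitable power of the symplectic form $\sigma$ vanishes on $I$. In §2 we deduce that measures containing the factor $(\sigma\wedge\bar\sigma)^{n-p}$, with $p<c$, cannot concentrate near $I$. This estimate is the main point of the paper. It gives the entropy bound in §3 and the integrability statement in §4. Non-projective manifolds are treated in §5.

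Earlier lower bounds for the entropy of birational maps rest on conditions on the orbits of the indeterminacy loci. Such conditions are imposed by Bedford–Diller [B-D] and Dujardin [Du] for surfaces, and by De Thélin–Vigny [D-V] for maps of projective space. Jonsson and Reschke [J-R] verify them for surface maps defined over number fields. We impose no condition of this kind, and we do not assume that one dynamical degree dominates the others.

We use the general entropy criterion of [D-V], recalled in (3.2), and our task is to verify its hypothesis. The degeneracy of $\sigma$ on exceptional loci is known for symplectic contractions ([Na], [W]); we prove the version for birational maps that we need. The integrations by parts in §2 and §4 are of the classical Lelong and Chern–Levine–Nirenberg type, and the potentials in §4 are the usual ones in the construction of Green currents (cf. [B-D]).

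## §1.

(1.1) Until §5, $X$ is a projective irreducible holomorphic symplectic manifold of dimension $2n$. Fix an ample class $H$. Let $\omega$ be the Ricci-flat Kähler form in $H$, and let $d$ be the associated distance. The holonomy group is $Sp(n)$ [Be]. Hence we can scale $\sigma$ so that every tangent space has linear coordinates in which
$$\omega=i\sum_{j=1}^n(dx_j\wedge d\bar x_j+dy_j\wedge d\bar y_j),\qquad \sigma=\sum_{j=1}^n dx_j\wedge dy_j .$$
We call such coordinates *standard*. We write $dd^c=i\partial\bar\partial$.

Let $f$ be a birational automorphism of $X$ which is not biregular. Write $I(f)$ for its indeterminacy locus, and put
$$I=I(f)\cup I(f^{-1}),\qquad c=\operatorname{codim}I\ge2 .$$
By Hartogs' theorem, $f^*\sigma=\zeta\sigma$ for a constant $\zeta$. Integrating $(\sigma\wedge\bar\sigma)^n$ gives $|\zeta|=1$. In particular, $f$ is a local biholomorphism on $X\setminus I(f)$, and the same holds for $f^{-1}$ on $X\setminus I(f^{-1})$. Since
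$$I(f^{k+1})\subset I(f)\cup (f|_{X\setminus I(f)})^{-1}(I(f^k)),$$
induction gives $\operatorname{codim}I(f^k)\ge c$ for all $k\in\mathbf Z$.

**Lemma (1.2).** *Let $\tau$ be a holomorphic form on a projective manifold, and let $W$ be an irreducible subvariety. Suppose that $\tau$ pulls back to zero on a dense open subset of $W_{\rm reg}$. Then $\phi^*\tau=0$ for every morphism $\phi$ from a smooth variety $V$ into $W$.*

*Proof.* The form $\tau$ pulls back to zero on a resolution $\tilde W\to W$. Let $V'$ be a resolution of a component of $V\times_W\tilde W$ which dominates $V$. Then $\phi^*\tau$ pulls back to zero on $V'$. Since $V'\to V$ is generically a submersion, $\phi^*\tau=0$. ∎

**Proposition (1.3).** *We have $c\le n$. Moreover, $\phi^*\sigma^{n-c+1}=0$ for every morphism $\phi$ from a smooth variety into $I$.*

*Proof.* By symmetry and (1.2), it is enough to consider the general points of the components of $I(f)$.

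Let $\Gamma\subset X\times X$ be the closure of the graph of $f$, with projections $\pi_1,\pi_2$. Since $X$ is smooth, the exceptional locus of the birational morphism $\pi_1$ has pure codimension one in $\Gamma$. Its image is $I(f)$. Let $E$ be one of its components.

We have $\pi_2(E)\subset I(f^{-1})$. Otherwise $\pi_2$ and $\pi_1=f^{-1}\circ\pi_2$ would both be local biholomorphisms at a general point of $E$, whereas $\pi_1$ contracts $E$.

Let $e$ be a general point of $E$, and let $K_1,K_2\subset T_eE$ be the kernels of $d\pi_1,d\pi_2$. Both images $\pi_1(E)$ and $\pi_2(E)$ have dimension at most $2n-c$. Hence $K_1$ and $K_2$ have dimension at least $c-1$. Also $K_1\cap K_2=0$, because $E\subset X\times X$.

The form $\pi_2^*\sigma-\zeta\pi_1^*\sigma$ vanishes on a dense open subset of $\Gamma$. By (1.2) it vanishes on $T_eE$. Thus the kernel of $\pi_1^*\sigma|_{T_eE}$ contains $K_1\oplus K_2$, and the rank of this form is at most
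$$(2n-1)-2(c-1)=2n-2c+1 .$$
The rank is even and non-negative. Therefore $c\le n$, and $\pi_1^*\sigma^{n-c+1}$ vanishes on $T_eE$. It follows that $\sigma^{n-c+1}$ vanishes on the general tangent space of $\pi_1(E)$. ∎

(1.4) We recall some standard facts (see [Be], [Hu]). The Beauville–Bogomolov form $q$ has exactly one positive square on $N^1(X)_{\mathbf R}$. It satisfies the Fujiki relation $\alpha^{2n}=c_Xq(\alpha)^n$, with $c_X>0$. The map $g=f^*$ is an isometry preserving the positive cone, and $(f^k)^*=g^k$. Its spectral radius $\lambda$ is the same on $N^1(X)_{\mathbf R}$ as on $H^2(X,\mathbf R)$.

From here through (4.4), we assume that $\lambda>1$, and we fix an integer $p$ with $1\le p\le c-1$. The letter $C$ denotes a positive constant which may change from line to line. It depends only on $X,f,H,p$ and on auxiliary choices fixed once and for all.

The isometry $g$ has two isotropic eigenvectors with eigenvalues $\lambda$ and $\lambda^{-1}$. Their orthogonal complement in $N^1(X)_{\mathbf R}$ is negative definite. Moreover $q(g^kH,H)\ge q(H)>0$ for every $k$. Consequently
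$$\|g^k\|\le C\lambda^{|k|},\qquad q(g^kH,H)\ge C^{-1}\lambda^{|k|}\qquad(k\in\mathbf Z).$$

Put
$$\omega_k=(f^k)^*\omega,\qquad m=2n-2p,\qquad \tau=\sigma^{n-p},\qquad \Omega=\tau\wedge\bar\tau .$$
Then $m\ge2$ and $f^*\Omega=\Omega$. By (1.3), $\tau$ pulls back to zero under every morphism from a smooth variety into $I$.

Pull-backs and products of forms are always taken on a Zariski open set where they are smooth. A non-negative form of top degree is regarded as an absolutely continuous measure on $X$.

**Lemma (1.5).** *Put $\delta_p(k)=\int_X\omega_k^p\wedge\omega^{2n-p}$. Then*
$$C^{-1}\lambda^{p|k|}\le\delta_p(k)\le C\lambda^{p|k|}.$$

*Proof.* A general $p$-dimensional complete intersection of members of a very ample multiple of $H$ is disjoint from $I(f^k)$, because $p<c$. Computing on it, we obtain
$$\delta_p(k)=(g^kH)^p\cdot H^{2n-p}.$$
This gives the upper bound.

By the Fujiki relation, $\delta_p(k)$ is a fixed positive multiple of the coefficient of $t^p$ in
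$$\bigl(t^2q(H)+2t\,q(g^kH,H)+q(H)\bigr)^n .$$
Since $p\le n$, this coefficient is at least $q(g^kH,H)^pq(H)^{n-p}$. The lower bound follows from (1.4). ∎

**Lemma (1.6).** *For all $k$, we have the pointwise inequality*
$$\omega_k^p\wedge\omega^{2n-p}\le C\,\omega_k^p\wedge\omega^p\wedge\Omega .$$

*Proof.* In standard coordinates at $x$ and $f^k(x)$, the differential of $f^k$ is a matrix of $Sp(2n,\mathbf C)$ times a scalar of modulus one. By the Cartan decomposition, we can choose the standard coordinates at $x$ so that
$$\omega_k=\sum_{j=1}^n(a_je_j+a_j^{-1}e'_j),\qquad a_1\ge\dots\ge a_n\ge1 .$$
Here $e_j=i\,dx_j\wedge d\bar x_j$ and $e_j'=i\,dy_j\wedge d\bar y_j$. Put $v=\prod_je_j\wedge e'_j$. The left hand side of the inequality is at most $(2n)!\,a_1\cdots a_p\,v$.

On the right hand side, only the diagonal part of $\Omega$ contributes. This part is
$$((n-p)!)^2\sum_{|J|=n-p}\ \prod_{j\in J}e_j\wedge e'_j ,$$
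so all contributions are non-negative. Take $e_1,\dots,e_p$ from $\omega_k^p$, take $e_1',\dots,e_p'$ from $\omega^p$, and take $J=\{p+1,\dots,n\}$. This shows that $\omega_k^p\wedge\omega^p\wedge\Omega\ge a_1\cdots a_p\,v$. ∎

## §2.

In this section we estimate the mass of certain measures on the tube
$$I_r=\{x\in X: d(x,I)<r\}.$$

(2.1) Fix a birational morphism $\pi_0:Y_0\to X$ from a smooth projective variety, with the following properties.

- It is an isomorphism over $X\setminus I$.
- The maps $f\circ\pi_0$ and $f^{-1}\circ\pi_0$ are morphisms.
- The ideal of $I$ generates the ideal of a simple normal crossing divisor $\sum m_iE_i$, with all $m_i>0$.

Let $s_i$ be the canonical section of $\mathcal O(E_i)$, and choose smooth Hermitian metrics with $|s_i|\le1$. Fix also a Kähler form $\beta$ on $Y_0$ in an ample class.

We call a form *admissible* if it equals
$$\lambda^{-|k|}(f^k)^*\eta ,$$
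where $k\in\mathbf Z$ and $\eta$ is a smooth closed semipositive $(1,1)$-form in the class $H$. The basic examples are
$$T_k=\lambda^{-|k|}\omega_k .$$
An *admissible measure* is a measure
$$M=\alpha_1\wedge\dots\wedge\alpha_{2p}\wedge\Omega$$
in which every $\alpha_j$ is admissible.

We shall use the following elementary fact. At each point, a product $\Theta$ of $2p$ semipositive $(1,1)$-forms is a sum of forms $\prod_{j=1}^{2p}i\,l_j\wedge\bar l_j$, where the $l_j$ are linearly independent $(1,0)$-covectors. Therefore:

$(*)$ *If a real $(m,m)$-form $\Psi$ restricts to a non-negative form on every complex $m$-plane, then $\Theta\wedge\Psi\ge0$.*

Since $m$ is even, $\Omega$ has this property. Thus admissible measures are positive.

**Lemma (2.2).** *Let $\pi:Y\to X$ be a birational morphism from a smooth projective variety, and let $A_1,\dots,A_{2n}\in N^1(Y)_{\mathbf R}$ be nef. Put $\deg A=A\cdot(\pi^*H)^{2n-1}$. Then*
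$$A_1\cdots A_{2n}\le C\prod_j\deg A_j ,$$
*where $C$ is independent of $Y$.*

*Proof.* Siu's criterion [La, Theorem 2.2.15] says that $B-A$ is big whenever $A,B$ are nef and $B^{2n}>2n\,B^{2n-1}\cdot A$. Hence
$$\frac{2n\deg A_j}{H^{2n}}\,\pi^*H-A_j$$
is pseudo-effective. A product of $2n-1$ nef classes is non-negative on a pseudo-effective class. We may therefore replace the $A_j$, one at a time, by these multiples of $\pi^*H$ without decreasing the product. ∎

An admissible form becomes smooth on a suitable model $Y$, and its class there is nef. Its degree is $\lambda^{-|k|}(g^kH)\cdot H^{2n-1}$, which is at most $C$ by (1.4).

**Proposition (2.3).** *There are constants $C,\kappa>0$ such that every admissible measure $M$ satisfies*
$$M(X)\le C,\qquad M(I_r)\le Cr^\kappa\quad\text{for all }r>0 .$$

*Proof.* Write $M=\Theta\wedge\Omega$, where $\Theta=\alpha_1\wedge\dots\wedge\alpha_{2p}$. Choose a smooth projective model $Y\to Y_0$ on which every $\alpha_j$ is smooth. All integrals below are taken on $Y$, and we omit pull-backs from the notation. By (2.2),
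$$\int\Theta\wedge\beta^m\le C. \tag{1}$$
By $(*)$ we have $\Theta\wedge\Omega\le C\,\Theta\wedge\beta^m$. This proves the first assertion.

Fix one of the divisors $E_i$, and write $s=s_i$. Let $D$ be the Chern connection of $\mathcal O(E_i)$. Let $R$ be its curvature form, normalized so that $R=-dd^c\log|s|^2$ off $E_i$. Let
$$\gamma=i\,Ds\wedge\overline{Ds},$$
where the product is formed with the Hermitian metric. This is a smooth semipositive $(1,1)$-form on $Y_0$.

By (1.3), $\tau$ pulls back to zero on $E_i$. If $z$ is a local coordinate defining $E_i$, we can therefore write
$$\pi_0^*\tau=z\,\tau_1+dz\wedge\tau_2$$
with holomorphic forms $\tau_1,\tau_2$. In the corresponding local frame, $Ds=dz+O(|z|)$. Hence, for every complex tangent $m$-plane $V$ of $Y_0$,
$$\bigl|\tau|_V\bigr|^2\le C\Bigl(|s|^2+\bigl|Ds|_V\bigr|^2\Bigr).$$
The constant is uniform because $Y_0$ is compact. By $(*)$ we obtain
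$$\Theta\wedge\Omega\le C\bigl(|s|^2\,\Theta\wedge\beta^m+\Theta\wedge\gamma\wedge\beta^{m-1}\bigr). \tag{2}$$

For $\varepsilon>0$, a direct computation gives
$$dd^c\log(|s|^2+\varepsilon^2)=\frac{\varepsilon^2}{(|s|^2+\varepsilon^2)^2}\,\gamma-\frac{|s|^2}{|s|^2+\varepsilon^2}\,R .$$
Integrate this against the smooth closed form $\Theta\wedge\beta^{m-1}$. The left hand side contributes zero. Since $R\le C\beta$, (1) yields
$$\int\frac{\varepsilon^2}{(|s|^2+\varepsilon^2)^2}\,\Theta\wedge\gamma\wedge\beta^{m-1}\le C .$$
On $\{|s|\le\varepsilon\}$ the coefficient is at least $1/(4\varepsilon^2)$. Therefore
$$\int_{|s|\le\varepsilon}\Theta\wedge\gamma\wedge\beta^{m-1}\le C\varepsilon^2 .$$
Together with (1) and (2), this gives
$$\int_{|s_i|\le\varepsilon}\Theta\wedge\Omega\le C\varepsilon^2\qquad\text{for every }i. \tag{3}$$

Local generators of the ideal of $I$ are Lipschitz and vanish on $I$. Hence
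$$\prod_i|s_i(y)|^{m_i}\le C\,d(\pi_0(y),I)\qquad(y\in Y_0).$$
Put $N=\sum m_i$. If $\pi_0(y)\in I_r$, then $|s_i(y)|\le Cr^{1/N}$ for some $i$. The second assertion now follows from (3), with $\kappa=2/N$. ∎

**Corollary (2.4).** *Put $\ell(x)=1+|\log d(x,I)|$. For every admissible measure $M$ and every $j\in\mathbf Z$,*
$$\int\ell\circ f^j\,dM\le C(1+|j|).$$

*Proof.* If $\alpha$ is admissible, then $(f^{-j})^*\alpha=t\alpha'$, where $\alpha'$ is admissible and $0<t\le\lambda^{|j|}$. Since $\Omega$ is invariant, we have $f^j_*M\le\lambda^{2p|j|}M'$ for an admissible measure $M'$. The total mass of $f^j_*M$ equals that of $M$. By (2.3),
$$\int\ell\circ f^j\,dM\le C+\int_0^\infty(f^j_*M)(I_{e^{-t}})\,dt\le C+C\int_0^\infty\min\bigl(1,\lambda^{2p|j|}e^{-\kappa t}\bigr)\,dt .$$
The last integral is at most $C(1+|j|)$. ∎

## §3.

For $k\ge1$, define a probability measure
$$\mu_k=\frac1k\sum_{j=0}^{k-1}f^j_*\left(\frac{\omega_k^p\wedge\omega^{2n-p}}{\delta_p(k)}\right).$$
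Since $X$ is compact, this sequence has weak limit points.

**Theorem (3.1).** *Every weak limit point $\mu$ of $(\mu_k)$ satisfies $\mu(I_r)\le Cr^\kappa$. It is $f$-invariant, and*
$$h_\mu(f)\ge p\log\lambda .$$

(3.2) *Outline of the proof.* We apply the following theorem, which extends Yomdin's lower bound to meromorphic maps.

**Criterion** [D-V, Theorem 1]. *Let $F$ be a dominant meromorphic self-map of a compact Kähler manifold $(Z,\omega)$ of dimension $N$, with indeterminacy locus $I(F)$. Fix $1\le l\le N$, and put*
$$D_k=\int(F^k)^*\omega^l\wedge\omega^{N-l},\qquad \nu_k=\frac1k\sum_{j=0}^{k-1}F^j_*\left(\frac{(F^k)^*\omega^l\wedge\omega^{N-l}}{D_k}\right).$$
*Suppose that a subsequence $\nu_{k_i}$ converges weakly to $\nu$, and that*
$$\lim_{i\to\infty}\int\log d(x,I(F))\,d\nu_{k_i}=\int\log d(x,I(F))\,d\nu>-\infty. \tag{H}$$
*Then $\nu$ is invariant and $h_\nu(F)\ge\log\lambda_l(F)$, where $\lambda_l(F)=\lim D_k^{1/k}$ is the $l$-th dynamical degree.*

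By (1.5), $\lambda_p(f)=\lambda^p$. In (3.3) we dominate $\mu_k$ by admissible measures, and in (3.4) we deduce (H).

(3.3) By (1.5) and (1.6),
$$\frac{\omega_k^p\wedge\omega^{2n-p}}{\delta_p(k)}\le C\lambda^{-pk}\,\omega_k^p\wedge\omega^p\wedge\Omega .$$
Since $\Omega$ is invariant, a change of variables gives, for $0\le j<k$,
$$f^j_*\bigl(\lambda^{-pk}\,\omega_k^p\wedge\omega^p\wedge\Omega\bigr)=\lambda^{-pk}\,\omega_{k-j}^p\wedge\omega_{-j}^p\wedge\Omega=T_{k-j}^p\wedge T_{-j}^p\wedge\Omega .$$
Hence
$$\mu_k\le\frac Ck\sum_{j=0}^{k-1}T_{k-j}^p\wedge T_{-j}^p\wedge\Omega. \tag{4}$$
Every summand is an admissible measure. By (2.3), we have $\mu_k(I_r)\le Cr^\kappa$, uniformly in $k$. Since $I_r$ is open, $\mu$ satisfies the same bound.

(3.4) Put $w(x)=\log d(x,I(f))$ and $w_t=\max(w,-t)$. The function $w_t$ is continuous. Thus $\int w_t\,d\mu_k\to\int w_t\,d\mu$ along a subsequence converging to $\mu$.

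Let $\nu$ be $\mu$ or any of the $\mu_k$. Since $I(f)\subset I$, (3.3) gives
$$0\le\int(w_t-w)\,d\nu=\int_t^\infty\nu\{w<-s\}\,ds\le Ce^{-\kappa t}.$$
Letting $t\to\infty$, we obtain (H). This proves Theorem (3.1). ∎

## §4.

The measure of §3 does not charge $I$. To pass to other birational models, we must show that it charges no proper subvariety at all. We do this by proving that the potentials of the forms $T_a$ are uniformly integrable against admissible measures.

(4.1) Choose a smooth closed real $(1,1)$-form $\theta(\alpha)$ representing each $\alpha\in N^1(X)_{\mathbf R}$. We make the choice linear in $\alpha$, with $\theta(H)=\omega$.

The class $(f\pi_0)^*\alpha-\pi_0^*(g\alpha)$ is killed by $\pi_{0*}$, so it is a combination of the $E_i$. By the $\partial\bar\partial$-lemma on $Y_0$,
$$f^*\theta(\alpha)=\theta(g\alpha)+dd^cu_\alpha\quad\text{on }X\setminus I,$$
where
$$u_\alpha\circ\pi_0=\sum_ib_i(\alpha)\log|s_i|^2+v_\alpha$$
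and $v_\alpha$ is smooth on $Y_0$. By making these choices on a basis, we may take $b_i(\alpha)$ and $v_\alpha$ to be linear in $\alpha$. Since $|s_i(y)|\ge C^{-1}d(\pi_0(y),I)$, we have
$$|u_\alpha|\le C\|\alpha\|\,\ell .$$

Iterating, we obtain for $a\ge0$ the identity $T_a=\theta_a+dd^c\varphi_a$ on a Zariski open set, where
$$\theta_a=\lambda^{-a}\theta(g^aH),\qquad \varphi_a=\lambda^{-a}\sum_{j=0}^{a-1}u_{g^{a-1-j}H}\circ f^j .$$
For $a<0$ we define $\theta_a$ and $\varphi_a$ in the same way, using $f^{-1}$.

**Lemma (4.2).** *Let $a\in\mathbf Z$.*

(i) *We have $-C\omega\le\theta_a\le C\omega$. Moreover, $\int|\varphi_a|\,dM\le C$ for every admissible measure $M$.*

(ii) *Let $S=\alpha_1\wedge\dots\wedge\alpha_{2p-1}\wedge\Omega$, where the $\alpha_j$ are admissible. For every smooth function $\psi$ on $X$,*
$$\int\psi\,(T_a-\theta_a)\wedge S=\int\varphi_a\,dd^c\psi\wedge S .$$

*Proof.* By symmetry we may assume that $a\ge0$.

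(i) The bound on $\theta_a$ follows from (1.4). By (1.4) and (4.1),
$$|\varphi_a|\le C\sum_{j=0}^{a-1}\lambda^{-j}\,\ell\circ f^j .$$
By (2.4), its integral against $M$ is at most $C\sum_{j\ge0}\lambda^{-j}(1+j)$, which is finite.

(ii) Choose a smooth projective model $\pi:Y\to X$ on which $T_a$ and all the $\alpha_j$ are smooth. We also require that $f^j\circ\pi$ lifts to a morphism $Y\to Y_0$ for $0\le j<a$. The Poincaré–Lelong formula gives an identity of currents on $Y$,
$$dd^c\varphi_a=T_a-\theta_a+\sum_Fb_F[F].$$
Here each prime divisor $F$ is mapped into $I$ by some $f^j\circ\pi$.

By (1.3), $(f^j\pi)^*\tau$ pulls back to zero on $F_{\rm reg}$. This form is a non-zero constant multiple of $\pi^*\tau$. Since $S$ contains the factor $\tau$, we get $[F]\wedge S=0$. The form $S$ is smooth and closed on $Y$, so the assertion follows by pairing the identity with $\psi S$. ∎

(4.3) Let $\psi$ be a smooth function with $\omega+dd^c\psi\ge0$ and $\max\psi=0$. Let $a_1,\dots,a_{2p}$ be integers. For $0\le l\le2p$, put
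$$J_l=\int(-\psi)\,T_{a_1}\wedge\dots\wedge T_{a_l}\wedge\omega^{2p-l}\wedge\Omega .$$
We show by induction on $l$ that $J_l\le C$, independently of $\psi$ and of the $a_j$.

The $\omega$-plurisubharmonic functions with maximum zero are bounded in $L^1(X)$. Hence $J_0\le C$.

For $l\ge1$, put
$$S=T_{a_1}\wedge\dots\wedge T_{a_{l-1}}\wedge\omega^{2p-l}\wedge\Omega,\qquad \eta=\omega+dd^c\psi .$$
Both $\eta\wedge S$ and $\omega\wedge S$ are admissible measures. By (4.2) and $(*)$,
$$\begin{aligned}
J_l&=\int(-\psi)\,\theta_{a_l}\wedge S-\int\varphi_{a_l}\,(\eta-\omega)\wedge S\\
&\le CJ_{l-1}+\int|\varphi_{a_l}|\,\eta\wedge S+\int|\varphi_{a_l}|\,\omega\wedge S\\
&\le CJ_{l-1}+C .
\end{aligned}$$
This completes the induction.

By (4), we have $\int(-\psi)\,d\mu_k\le C$ for all $k$. Since $\psi$ is continuous, $\int(-\psi)\,d\mu\le C$ for every limit point $\mu$.

Every $\omega$-plurisubharmonic function is a decreasing limit of smooth ones [B-K]. Every quasi-plurisubharmonic function is a positive multiple of an $\omega$-plurisubharmonic one. By monotone convergence, all of them are $\mu$-integrable. This applies in particular to $\log|s|$, for a non-zero holomorphic section $s$ of any Hermitian line bundle.

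Taking $p=c-1$ and using (3.1), we obtain the main result.

**Theorem (4.4).** *Let $f$ be a birational automorphism of a projective hyperkähler manifold $X$. Assume that $f$ is not biregular and that $\lambda>1$. Let $c\ge2$ be the codimension of $I(f)\cup I(f^{-1})$. Then there is an $f$-invariant probability measure $\mu$ such that*
$$h_\mu(f)\ge(c-1)\log\lambda$$
*and every quasi-plurisubharmonic function on $X$ is $\mu$-integrable. In particular, $\mu$ charges no proper subvariety.*

For a dominant meromorphic self-map $F$ of a compact Kähler manifold $Z$, let $Z_F$ be the set of points whose forward orbit avoids $I(F)$. As in [Gu], $h_{\rm top}(F)$ is defined by counting $(k,\varepsilon)$-separated subsets of $Z_F$. It equals the entropy of the shift on the closure, in $Z^{\mathbf N}$, of the set of orbits of points of $Z_F$. The variational principle for this shift shows that $h_{\rm top}(F)\ge h_\nu(F)$ for every invariant probability measure $\nu$ carried by $Z_F$.

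**Corollary (4.5).** *Let $f$ be any birational automorphism of a projective hyperkähler manifold $X$ of dimension $2n$. Then*
$$\log\lambda\le h_{\rm top}(f)\le n\log\lambda .$$
*In particular, $h_{\rm top}(f)>0$ if and only if $\lambda>1$.*

*If $f$ is not biregular, then for every birational map $b:X\dashrightarrow X'$ to a smooth projective variety,*
$$(c-1)\log\lambda\le h_{\rm top}(bfb^{-1})\le n\log\lambda .$$

*Proof.* By [D-S 1] and [D-S 2], the dynamical degrees are birational invariants, and the topological entropy is at most the logarithm of the largest one. The sequence of dynamical degrees is log-concave, and $\lambda_1(f)=\lambda_1(f^{-1})=\lambda$. Thus, for $0\le l\le n$,
$$\lambda_l(f)\le\lambda^l,\qquad \lambda_{2n-l}(f)=\lambda_l(f^{-1})\le\lambda^l .$$
This proves the upper bounds and settles the case $\lambda=1$. If $f$ is biregular, then $h_{\rm top}(f)=n\log\lambda$ by [O 2].

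In the remaining case, take the measure $\mu$ of (4.4). The orbit of $\mu$-almost every point stays in any prescribed dense Zariski open subset of $X$. Hence $b_*\mu$ is invariant under $f'=bfb^{-1}$ and is carried by $X'_{f'}$. The map $b$ is an isomorphism of the two measure-preserving systems. Therefore
$$h_{\rm top}(f')\ge h_\mu(f)\ge(c-1)\log\lambda .\qquad∎$$

## §5.

The first assertion of Corollary (4.5) holds for all compact hyperkähler manifolds. The non-projective case reduces to known results on automorphisms, and we include the reduction for completeness.

**Proposition (5.1).** *Let $f$ be a bimeromorphic self-map of a non-projective compact hyperkähler manifold $X$ of dimension $2n$. Then $h_{\rm top}(f)=n\log\lambda$.*

*Proof.* The upper bound is proved as in (4.5), using [D-S 2]. We may therefore assume that $\lambda>1$.

By the projectivity criterion [Hu], $q$ is negative semidefinite on $NS(X)$. Its kernel there has rank at most one, so the eigenvalues of $g=f^*$ on $NS(X)$ have modulus one. The eigenvectors of $g$ in $H^{1,1}(X,\mathbf R)$ with eigenvalues $\lambda^{\pm1}$ are therefore orthogonal to $NS(X)$. They span a hyperbolic plane. Hence $NS(X)$ is negative definite, and some power $g^k$, with $k\ge1$, acts trivially on it.

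Let $\alpha$ be a Kähler class. The class of every curve is dual under $q$ to an element of $NS(X)_{\mathbf Q}$. Thus $g^k\alpha$ has the same degree as $\alpha$ on every curve. It also lies in the positive cone. By Boucksom's criterion [Bo], a class in the positive cone which is positive on all rational curves is Kähler. So $f^k$ is an isomorphism in codimension one which pulls back a Kähler class to a Kähler class. By [Fu] it is biregular, and by [O 2] its entropy is $kn\log\lambda$.

The set $X_f$ is dense in $X$. Any $(l,\varepsilon)$-separated set for the automorphism $f^k$ can thus be moved slightly into $X_f$, where it becomes $(kl,\varepsilon/2)$-separated for $f$. Hence $h_{\rm top}(f)\ge n\log\lambda$. ∎

## References

[Be] A. Beauville, Variétés kähleriennes dont la première classe de Chern est nulle, J. Differential Geom. 18 (1983).

[B-D] E. Bedford, J. Diller, Energy and invariant measures for birational surface maps, Duke Math. J. 128 (2005).

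[B-K] Z. Błocki, S. Kołodziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).

[Bo] S. Boucksom, Le cône kählérien d'une variété hyperkählérienne, C. R. Acad. Sci. Paris 333 (2001).

[D-O-O-R-V] F. A. Denisi, K. Oguiso, C. Onorati, F. Rizzo, S. Viktorova, Algebraic entropy of birational automorphism groups in families of hyper-Kähler manifolds, arXiv:2610.05173.

[D-S 1] T.-C. Dinh, N. Sibony, Une borne supérieure pour l'entropie topologique d'une application rationnelle, Ann. of Math. 161 (2005).

[D-S 2] T.-C. Dinh, N. Sibony, Regularization of currents and entropy, Ann. Sci. École Norm. Sup. 37 (2004).

[D-V] H. De Thélin, G. Vigny, Entropy of meromorphic maps and dynamics of birational maps, Mém. Soc. Math. Fr. 122 (2010).

[Du] R. Dujardin, Laminar currents and birational dynamics, Duke Math. J. 131 (2006).

[Fu] A. Fujiki, A theorem on bimeromorphic maps of Kähler manifolds and its applications, Publ. RIMS 17 (1981).

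[Gr] M. Gromov, On the entropy of holomorphic maps, Enseign. Math. 49 (2003).

[Gu] V. Guedj, Entropie topologique des applications méromorphes, Ergodic Theory Dynam. Systems 25 (2005).

[H-T] B. Hassett, Y. Tschinkel, Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces, J. Inst. Math. Jussieu 9 (2010).

[Hu] D. Huybrechts, Compact hyperkähler manifolds: basic results, Invent. Math. 135 (1999); Erratum, 152 (2003).

[J-R] M. Jonsson, P. Reschke, On the complex dynamics of birational surface maps defined over number fields, J. Reine Angew. Math. 744 (2018).

[La] R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, 2004.

[Na] Y. Namikawa, Deformation theory of singular symplectic $n$-folds, Math. Ann. 319 (2001).

[O 1] K. Oguiso, Automorphisms of hyperkähler manifolds in the view of topological entropy, Contemp. Math. 422 (2007).

[O 2] K. Oguiso, A remark on dynamical degrees of automorphisms of hyperkähler manifolds, Manuscripta Math. 130 (2009).

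[W] J. Wierzba, Contractions of symplectic varieties, J. Algebraic Geom. 12 (2003).

[Y] Y. Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987).
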